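# Calabi–Yau manifolds with dihedral fundamental group, and threefolds with fundamental group of order 19 and 29

Claude

*Autonomous unpublished manuscript*

Beauville [B] realized the quaternion group of order 8 as the fundamental group of a Calabi–Yau threefold. This note gives an infinite series of non-Abelian groups with trivial centre: for every odd prime $p$, the dihedral group of order $2p$ is the fundamental group of a Calabi–Yau manifold of dimension $2p-3$. In dimension 3 we also realize the groups $\mathbf Z_{19}$ and $\mathbf Z_{29}$. Earlier work, and what remains open, are discussed in §3.

By a Calabi–Yau manifold we mean a smooth complex projective variety of dimension $n$, with trivial canonical bundle and $H^i(\mathcal O)=0$ for $0<i<n$. In our examples the universal cover has the same properties, so the holonomy is exactly $SU(n)$.

## 1. The dihedral examples

Let $p=2h+1$ be an odd prime and $\zeta$ a primitive $p$-th root of unity. Let $V$ be the space of pairs $z=(x,y)$ of square matrices with rows and columns indexed by $\mathbf Z_p$. The dihedral group $G$ of order $2p$ acts on $V$ through the generators
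$$\rho:(x_{ij},y_{ij})\mapsto(\zeta^{i-j}x_{ij},\ \zeta^{i-j}y_{ij}),\qquad \theta:(x,y)\mapsto({}^tx,\,-{}^ty).$$
Write $V=\bigoplus_{k\in\mathbf Z_p}V_k$, where $V_k$ is spanned by the entries with $i-j=k$, and let $z_k$ be the component of $z$ in $V_k$. The involution $\theta$ exchanges $V_k$ and $V_{-k}$.

In the projective space of lines in $V$, the conditions $\operatorname{rk}x\le1$, $\operatorname{rk}y\le1$ define a $G$-stable variety $J$ of dimension $4p-3$. It is the join of two Segre varieties $\mathbf P^{p-1}\times\mathbf P^{p-1}$. The open subset $J^\circ$ where $x\ne0$ and $y\neq0$ is smooth.

Let $\mathcal T$ be the vector space of collections $\mathbf t=(f,g,\phi_1,\dots,\phi_h)$, where $f$ is a linear form in the diagonal entries of $x$, $g$ is a linear form in the diagonal entries of $y$, and $\phi_k:V_k\to\mathbf C^2$ is linear. The $2p$ linear equations
$$f(x)=g(y)=0,\qquad \phi_k(z_k)=\phi_k(\theta z_{-k})=0\quad(1\le k\le h)\tag{1}$$
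define a $G$-stable subscheme $\widetilde X_{\mathbf t}$ of $J$.

**Theorem 1.** *For general $\mathbf t$, the scheme $\widetilde X=\widetilde X_{\mathbf t}$ is a simply connected Calabi–Yau manifold of dimension $2p-3$, and the action of $G$ on it is free. Hence $X=\widetilde X/G$ is a Calabi–Yau manifold whose fundamental group is dihedral of order $2p$.*

We shall prove that for general $\mathbf t$ the following hold at every point of $\widetilde X_{\mathbf t}$:

- **(a)** $z_k\ne0$ for all $k\neq0$;
- **(b)** $x\ne0$ and $y\ne0$;
- **(c)** the equations (1) have independent differentials on $J^\circ$.

Let us first see why this is enough. A fixed point of a nontrivial power of $\rho$ lies in a single $V_k$, which (a) excludes. The other nontrivial elements of $G$ are conjugate to $\theta$. At a fixed point of $\theta$, one of $x,y$ is skew-symmetric of rank $\le1$, hence zero, which (b) excludes. So the action is free.

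By (b) and (c), $\widetilde X$ is smooth of dimension $n=2p-3$. The homogeneous coordinate ring $R$ of the Segre variety is Cohen–Macaulay with canonical module $R(-p)$. The ring $R\otimes R$ of $J$ is therefore Cohen–Macaulay with canonical module $(R\otimes R)(-2p)$, and (1) is a regular sequence in it. Thus $\widetilde X$ is connected, its canonical bundle is trivial, and $H^i(\mathcal O_{\widetilde X})=0$ for $0<i<n$.

The linear subspaces of codimension $2p$ which meet $J$ only along $J^\circ$, and transversally, form a Zariski open set in the Grassmannian. So $\widetilde X$ is diffeomorphic to a general linear section of $J^\circ$ of the same dimension. A general linear section of dimension $\ge2$ of a smooth connected quasi-projective variety has the same fundamental group as that variety ([GM], Part II, §§1.1 and 5.1). Now $J^\circ$ is a $\mathbf C^*$-bundle over $(\mathbf P^{p-1})^4$ with primitive Chern class $\pm(1,1,-1,-1)$, so it is simply connected, and so is $\widetilde X$.

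The vanishing of $H^i(\mathcal O)$ for $0<i<n$ passes to $X$. As $n$ is odd, $\chi(\mathcal O_X)=\chi(\mathcal O_{\widetilde X})/2p=0$, whence $h^{n,0}(X)=1$. A nonzero $n$-form on $X$ has no zero, because its pull-back has none. So $X$ is a Calabi–Yau manifold.

**Proof of (a) and (b).** Missing a given closed subset of $J$ is an open condition on $\mathbf t$. For each closed subset to be avoided it therefore suffices to exhibit one suitable $\mathbf t$. Write $x_{ij}=a_ib_j$ and $y_{ij}=c_id_j$.

For (a), let $f$ and $g$ be the traces, and put $\phi_k=\big(\sum_{i-j=k}x_{ij},\ \sum_{i-j=k}y_{ij}\big)$. Consider a solution of (1) with $x\neq0$; the case $y\ne0$ is the same. Then
$$\Big(\sum_i a_i\xi^i\Big)\Big(\sum_j b_j\xi^{-j}\Big)=0\qquad\text{whenever }\xi^p=1 .$$
A nonzero polynomial of degree $<p$ with $m$ terms vanishes at no more than $m-1$ of the $p$-th roots of unity ([T], Theorem 1.1, a consequence of a theorem of Chebotarev). Hence the supports $P$ of $a$ and $Q$ of $b$ satisfy $|P|+|Q|\ge p+2$. So $P$ meets $Q+k$ for every $k$, which gives $z_k\ne0$.

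For (b), represent the indices by the integers $0,\dots,p-1$. Let $f$ be the trace and $\phi_k=\big(\sum_{i-j=k}x_{ij},\ \sum_{i-j=k-p}x_{ij}\big)$, with differences now taken in $\mathbf Z$. The equations (1) force the Laurent polynomial $(\sum a_iT^i)(\sum b_jT^{-j})$ to vanish, so $x=0$. This $\widetilde X_{\mathbf t}$ therefore misses $\{y=0\}$. Exchanging the roles of $x$ and $y$ gives one that misses $\{x=0\}$.

**Proof of (c).** We argue by contradiction, counting parameters. Put $v_i=(a_i,b_i)$ and $v'_i=(c_i,d_i)$. Where $a,b,c,d$ are nonzero, the map $(v,v')\mapsto z$ is a submersion onto the cone over $J^\circ$. A linear combination of the equations (1) has the form
$$\Phi=w_0f(x)+w_0'g(y)+\sum_{k=1}^h\big(w_k\phi_k(z_k)-w_{-k}\phi_k(\theta z_{-k})\big),$$
with $w_0,w_0'\in\mathbf C$ and $w_{\pm k}\in(\mathbf C^2)^*$. Consider the variety of quadruples $(v,v',w,\mathbf t)$ such that $z$ satisfies (a), (b) and (1), $w\ne0$, and the differential of $\Phi$ with respect to $(v,v')$ is zero. If (c) fails for general $\mathbf t$, some irreducible component $\Sigma$ of this variety dominates $\mathcal T$.

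We may rescale $w$, and rescale $a,b,c,d$ in such a way that $x$ and $y$ are multiplied by the same factor. This is a free action of a 4-dimensional torus on $\Sigma$ over $\mathcal T$. Thus
$$\dim\Sigma\ge\dim\mathcal T+4 .$$

*Step 1: equations satisfied on $\Sigma$.* The function $\Phi$ vanishes on $\Sigma$, together with its derivatives with respect to $v$, $v'$ and $w$. Since $\Sigma\to\mathcal T$ is generically submersive, the derivatives with respect to $\mathbf t$ vanish too:
$$w_0\,a_ib_i=w_0'\,c_id_i=0,\qquad w_k\otimes z_k=w_{-k}\otimes\theta z_{-k}.\tag{2}$$
By (a), for each $k\in\{1,\dots,h\}$ either $w_k=w_{-k}=0$, or
$$w_k\neq0,\qquad w_{-k}=\lambda_kw_k,\qquad z_k=\lambda_k\,\theta z_{-k}\qquad\text{for some }\lambda_k\in\mathbf C^*.$$
Let $I$ be the set of indices of the second kind, and $s=|I|$. Replace $\Sigma$ by a dense open subset on which all coefficients of $f$ and $g$ are nonzero, and on which $I$ and all the supports and ranks considered below are constant. Then $df$ and $dg$ are independent, so $s\ge1$.

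For $i-j=k\in I$, the two expressions
$$q_{ij}=a_ib_j-\lambda_ka_jb_i,\qquad q'_{ij}=c_id_j+\lambda_kc_jd_i\tag{3}$$
vanish on $\Sigma$. Let $\Gamma$ be the graph on $\mathbf Z_p$ having these pairs $\{i,j\}$ as edges. It is connected and $2s$-regular.

*Step 2: the count.* Let $Z$ be the image of $\Sigma$ under the map forgetting $\mathbf t$. We introduce three integers:

- $r$ is the rank of the differentials $dq_{ij}$ with respect to $v$;
- $m$ is the largest dimension, for fixed $(\lambda_k)$, of the set of $v$ occurring in $Z$;
- $\varepsilon$ is $1$ if the diagonal of $x$ is nonzero, and $0$ otherwise.

Define $r',m',\varepsilon'$ in the same way from $v'$. The pairs $(w_k,\lambda_k)$, $k\in I$, account for at most $3s$ parameters. By (2), $w_0=0$ if $\varepsilon=1$, and likewise for $w_0'$. Hence
$$\dim Z\le3s+(m+1-\varepsilon)+(m'+1-\varepsilon').$$

For a fixed point of $Z$ the conditions on $\mathbf t$ are linear. For $k\in I$, choose coordinates on the target of $\phi_k$ so that its first component is $w_k\phi_k=\sum(t_{ij}x_{ij}+t'_{ij}y_{ij})$. There remain $2h-s$ components of the maps $\phi_k$. Each must vanish on a nonzero vector $z_k$, which gives $2h-s$ independent conditions. The equations $f(x)=0$ and $w_0\,df+\sum t_{ij}\,dq_{ij}=0$ impose at least $\varepsilon+r$ conditions on $f$ and the $t_{ij}$. Similarly there are at least $\varepsilon'+r'$ conditions on $g$ and the $t'_{ij}$. The lower bound for $\dim\Sigma$ now gives
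$$\dim Z\ge4+(2h-s)+(r+\varepsilon)+(r'+\varepsilon').$$
Put $e=r-m+2\varepsilon-1$ and $e'=r'-m'+2\varepsilon'-1$. Comparing the two estimates, we obtain
$$e+e'\le4s-2h-4.\tag{4}$$

*Step 3: lower bounds for $e$.* For $B\subset\mathbf Z_p$, let $\partial B$ be the set of vertices outside $B$ adjacent to $B$ in $\Gamma$. Let $S=\{i\mid v_i\ne0\}$, and let $\kappa$ be the number of connected components of the subgraph induced on $S$. We claim that
$$e\ge|\partial S|-2\kappa+1\qquad\text{and}\qquad e\ge-1.\tag{5}$$

Each $q_{ij}$ is a nondegenerate bilinear form in $(v_i,v_j)$. Grow a spanning tree in each component of $S$, then attach each vertex of $\partial S$ by one edge. At each stage the differential $dq_{ij}$ of the new edge involves the variables of the new vertex. So $r\ge|S|-\kappa+|\partial S|$.

Along an edge inside $S$, each of the lines $\mathbf Cv_i$, $\mathbf Cv_j$ determines the other, so $m\le|S|+\kappa$. This proves the first inequality when $\varepsilon=1$. Moreover, if one of these two lines is a coordinate axis, the other is the same axis. When $\varepsilon=0$ every $v_i$ lies on an axis, so $m\le|S|$. Both axes occur since $x\ne0$, so $\kappa\ge2$, and the first inequality follows again.

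If $S=\mathbf Z_p$, the second inequality is the first. Otherwise fix $k\in I$ and consider the $p$-cycle in $\Gamma$ with step $k$. On it, $S$ consists of $\nu\ge1$ arcs separated by $\nu$ gaps. There are $|S|-\nu$ edges inside the arcs and $2\nu$ edges leaving them. For an edge leaving $S$ towards a vertex $i$, the differential is a nonzero linear form in $dv_i$ alone.

Call a gap *thin* if it consists of one vertex and the two linear forms at that vertex are proportional. Let $\tau$ be the number of thin gaps. Then $r\ge|S|+\nu-\tau$. Across a thin gap $\{i\}$, the line $\mathbf Cv_{i-k}$ determines $\mathbf Cv_{i+k}$, so
$$m\le|S|+\max(\nu-\tau,1)\le r+1 .$$
This suffices if $\varepsilon=1$. If $\varepsilon=0$ we use instead $m\le|S|\le r$. So (5) is proved. The same inequalities hold for $e'$, with the support $S'$ of $v'$.

*Step 4: the contradiction.* The Cauchy–Davenport inequality states that $|B+C|\ge\min(p,|B|+|C|-1)$ for nonempty $B,C\subset\mathbf Z_p$ (see [T]). Taking $C=\pm I\cup\{0\}$ and $C=\pm I$, we find for nonempty $B$:

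- **(i)** either $|\partial B|\ge2s$, or $B\cup\partial B=\mathbf Z_p$;
- **(ii)** if $B$ contains no edge, then $|B|\le h+1-s$, because $B+(\pm I)$ is disjoint from $B$.

Suppose $|\partial S|\ge2s$. Applying (ii) to a set with one vertex in each component of $S$ gives $\kappa\le h+1-s$. Then (5) yields $e\ge4s-2h-1$ and $e'\ge-1$, contradicting (4). So $|\partial S|<2s$, and in the same way $|\partial S'|<2s$.

A component $B$ of $S$ has $\partial B\subset\partial S$. By (i), $S$ is therefore connected and $\partial S$ is its complement. No $v_i$ with $i\in S$ lies on an axis, for otherwise all would lie on that axis and $x$ would be zero. The same holds for $S'$.

On $S\cap S'$ we thus have a function $i\mapsto a_id_i/b_ic_i$ with values in $\mathbf C^*$. Because of the opposite signs in (3), it changes sign along every edge. So $S\cap S'$ is the union of two sets containing no edge, and (ii) gives
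$$|\partial S|+|\partial S'|\ge p-|S\cap S'|\ge2s-1 .$$
By (5) and $s\le h$ we get $e+e'\ge2s-3\ge4s-2h-3$, which again contradicts (4). This proves (c), and with it Theorem 1. ∎

## 2. The threefolds

We glue two threefolds along an Abelian surface and smooth the union.

Let $L,L'\subset\mathbf C$ be lattices of the same covolume, and let $A=\mathbf C/L\times\mathbf C/L'$, with coordinates $(u,w)$. We view numerical divisor classes on $A$ as Hermitian forms, normalized so that the kernel of a nonzero homomorphism $\ell$ from $A$ to $\mathbf C/L$ or $\mathbf C/L'$ has class $|\ell|^2$. The intersection number of $|\ell|^2$ and $|\ell'|^2$ is then $|\det(\ell,\ell')|^2$. We write $(a,\nu,b)$ for the form $a|u|^2+2\operatorname{Re}(\nu u\bar w)+b|w|^2$.

Put $\alpha=\frac12(1+\sqrt{-7})$ and $\eta=\frac12(\sqrt5+\sqrt{-3})$. The table gives two sets of data, with the notation
$$f=3w+\mu u,\quad f'=3w'+\mu'u',\quad F=|f|^2,\quad F'=|f'|^2,\quad N=|u|^2,\quad N'=|u'|^2 .$$

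| | first example | second example |
|---|---|---|
| $L$ | $\mathbf Z[\eta^2]$ | $\mathbf Z[\alpha]$ |
| $L'$ | $\mathbf Z\eta+\mathbf Z\bar\eta$ | $\mathbf Z[\alpha]$ |
| $u'$ | $\sqrt{-3}\,u+\eta^2w$ | $-u+\alpha w$ |
| $w'$ | $-\bar\eta^2u+\sqrt{-3}\,w$ | $-\bar\alpha u+w$ |
| $\mu,\ \mu'$ | $\sqrt5,\ -\sqrt5$ | $\alpha^2,\ \alpha^2$ |
| $f'$ | $(\eta^2-2)u-\bar\eta w$ | $\sqrt{-7}\,u+\bar\alpha w$ |
| $F$ | $(5,\ 3\sqrt5,\ 9)$ | $(4,\ 3\alpha-6,\ 9)$ |
| $F'$ | $(6,\ \frac12(3\sqrt5-\sqrt{-3}),\ 2)$ | $(7,\ \alpha-4,\ 2)$ |
| $N'$ | $(3,\ \frac12(3\sqrt5+\sqrt{-3}),\ 4)$ | $(1,\ \alpha-1,\ 2)$ |
| $c$ | $1$ | $2$ |
| $\det(f,f')$ | $2-\sqrt{-15}$ | $1-2\sqrt{-7}$ |

In both cases $LL'\subset L'$ and $L'L'\subset L$. The map $(u',w')$ has determinant 1, so it is an isomorphism from $A$ onto $\mathbf C/L'\times\mathbf C/L$. Put $M=|u|^2-|w|^2$. From the table,
$$|u'|^2-|w'|^2=-M,\qquad F+cN+3M=F'+cN',\tag{6}$$
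and $F\cdot F'$ equals $19$ in the first example and $29$ in the second.

**Theorem 2.** *There are Calabi–Yau threefolds with fundamental groups $\mathbf Z_{19}$ and $\mathbf Z_{29}$.*

We use the following case of [FFR], Theorem 1.1, with the local form of the smoothing described in the introduction of that paper. Let $X_0$ be a projective variety with trivial dualizing sheaf, consisting of two smooth components meeting transversally. If the two normal bundles of the double locus are dual to each other, then $X_0$ has a smoothing over a disc, with local equation $xy=t$ along the double locus.

*The two components.* Since $|\mu|^2$ is prime to 3, we have $3L'+\mu L=L'$. So $f:A\to B=\mathbf C/L'$ has connected fibres. Choose $\delta=\pm1$ with $\delta|\mu|^2\equiv-1\pmod 3$. The class
$$\tfrac13(N+\delta F)=\big(\tfrac13(1+\delta|\mu|^2),\ \delta\mu,\ 3\delta\big)$$
is an integral combination of $|u|^2$, $|w|^2$ and $|w+\mu u|^2$. It is therefore the class of a line bundle $H$, which has degree 3 on the fibres of $f$.

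Thus $A$ embeds as a family of plane cubics in the $\mathbf P^2$-bundle $P=\mathbf P(f_*H)$ over $B$. The divisor $K_P+A$ is trivial on the fibres, so it comes from $B$. It is trivial on $A$, and $f^*$ is injective on $\operatorname{Pic}(B)$, so $K_P+A\sim0$. The normal bundle of $A$ in $P$ has class $3H$ plus a multiple of $F$, say $N+kF$. Its square $18k$ equals $-K_P^3$, which is zero for a projective bundle over an elliptic curve. So this class is $N$.

Let $Y$ be the blow-up of $P$ along a curve $\{w=\text{const}\}$ of $A$. The strict transform of $A$, still denoted $A$, is anticanonical in $Y$, and its normal bundle has class $M$. The same construction applied to $(u',w',f')$ gives a threefold $Y'$ over $B'=\mathbf C/L$, containing $A$ with normal bundle of class $-M$.

The product of the two normal bundles lies in $\operatorname{Pic}^0(A)$. As $w$ and $w'$ are linearly independent, we can make it trivial by translating the two blown-up curves. Let $X_0$ be the union of $Y$ and $Y'$ glued along $A$. Its dualizing sheaf is trivial on both components, hence trivial, since $A$ is connected.

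*Projectivity.* Let $D$ be a divisor on $P$ or $Y$ such that $D+\epsilon A$ is ample for all small $\epsilon>0$. If $t>0$ and $(D+tA)|_A$ is ample, then $D+tA$ is ample. Indeed, for $t'$ slightly larger than $t$, the class $D+t'A$ is positive on the curves in $A$ and on the curves not in $A$, hence nef. The class $D+tA$ lies strictly between this nef class and an ample one.

Let $\Pi$ be a fibre of $P\to B$. The class $F+cN$ is ample on $A$, so the remark shows that $\Pi+cA$ is ample on $P$. Let $D$ be its pull-back to $Y$, and define $D'$ on $Y'$ in the same way. By (6), the classes $D+\frac32A$ and $D'+\frac32A$ both restrict on $A$ to the ample class $\frac12(F+cN+F'+cN')$. By the remark again, they are ample.

The restrictions to $A$ of $2D+3A$ and $2D'+3A$ differ by an element of
$$\operatorname{Pic}^0(A)=f^*\operatorname{Pic}^0(B)+f'^*\operatorname{Pic}^0(B').$$
After twisting by line bundles from $B$ and $B'$, they glue to an ample line bundle on $X_0$.

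*The smoothing.* We have $H^*(\mathcal O_Y)=H^*(\mathcal O_B)$ and $H^*(\mathcal O_{Y'})=H^*(\mathcal O_{B'})$, and the map $H^1(\mathcal O_B)\oplus H^1(\mathcal O_{B'})\to H^1(\mathcal O_A)$ is bijective. The exact sequence
$$0\to\mathcal O_{X_0}\to\mathcal O_Y\oplus\mathcal O_{Y'}\to\mathcal O_A\to0$$
then gives $H^1(\mathcal O_{X_0})=H^2(\mathcal O_{X_0})=0$.

Let $X$ be a nearby fibre of the smoothing. Since $H^2(\mathcal O_{X_0})=0$, the ample line bundle extends, so $X$ is projective. By semicontinuity $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. The canonical bundle of $X$ is topologically trivial, hence trivial. So $X$ is a Calabi–Yau threefold.

*The fundamental group.* Topologically, $X$ is obtained by removing tubular neighbourhoods of $A$ from $Y$ and $Y'$ and gluing the boundaries, which are circle bundles over $A$. A fibre of the exceptional divisor of $Y$ is a sphere meeting $A$ transversally in one point, so the circle is null-homotopic in $Y\smallsetminus A$. Therefore $\pi_1(Y\smallsetminus A)=\pi_1(Y)=\pi_1(B)$, and similarly for $Y'$. The group $\pi_1(A)$ maps onto $\pi_1(B)$ and onto $\pi_1(B')$, so van Kampen's theorem gives
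$$\pi_1(X)=\pi_1(A)\big/\big(\pi_1(\ker f)+\pi_1(\ker f')\big).$$
This group has order $F\cdot F'$, which is 19 or 29. ∎

## 3. Some comments

After [B], Borisov and Hua found Calabi–Yau threefolds with non-Abelian fundamental groups of order 64 ([BH], [H]). Braun classified the free quotients of complete intersection threefolds in products of projective spaces by automorphisms of the ambient space [Br1], and obtained three groups of order 24 from the 24-cell [Br2]. The orders of all these groups involve only the primes 2, 3 and 5, in contrast with Theorem 2.

Davies [D] realized the symmetric group $\mathfrak S_3$, which is the group in the case $p=3$ of Theorem 1, by a hyperconifold transition. Small dihedral groups also act freely on products of a K3 surface and an elliptic curve [OS], but those quotients have infinite fundamental group. We know of no earlier construction of infinitely many dihedral fundamental groups of Calabi–Yau manifolds.

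The plan of §1 is that of [B]: take general equations spanning a suitable representation, here the regular one, and examine the locus where Bertini's theorem does not apply. Joins of two elliptic curves appear as degenerate Calabi–Yau threefolds in the work of Gross and Popescu [GP]. D. Inoue [I] constructs Calabi–Yau threefolds as linear sections of joins of del Pezzo manifolds. What is added here is the dihedral action, together with a proof of smoothness valid for all $p$.

The smoothing method of §2 goes back to Kawamata and Namikawa [KN], and the version in [FFR] builds on [CLM]. Hulek and Ranestad [HR] studied reducible Calabi–Yau threefolds attached to Abelian surfaces with two fibrations by plane cubics. Twisting the identification of the two halves is an idea used in [K] and [HS]. In §2 it is the relation (6) that keeps the union projective while $F\cdot F'$ is large.

One would like to know whether every finite group is the fundamental group of a smooth Calabi–Yau manifold. We do not settle this, even for dihedral groups. If $p$ is replaced in §1 by an odd composite number $d$ with a prime factor $q$, a rotation of order $q$ fixes a subvariety of $J$ of dimension $4d/q-3$. At most $2d/q$ of the equations are nonzero on it, so the action on $\widetilde X$ is never free. The constructions above also give no non-solvable group, and in dimension 3 they increase the primes that occur rather than the largest order.
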